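# Truncating the cell problem: a short proof of the Kosygina–Yilmaz–Zeitouni homogenization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosygina, Yilmaz and Zeitouni proved that the one-dimensional viscous Hamilton–Jacobi equation with the nonconvex Hamiltonian $\frac12p^2-c|p|+\beta V$ homogenizes, and expressed the effective Hamiltonian through the tilted free energy of Brownian motion. We give a short, self-contained proof of the full theorem. We truncate the right-hand side of the cell problem so that it has a stationary solution for every slope, including those in the flat pieces of the effective Hamiltonian. The resulting upper and lower bounds then match in every regime by the distributive law for max and min.

## 1. Introduction

### The theorem

Let $(T_x)_{x\in\mathbb R}$ be an ergodic group of measure-preserving transformations of $(\Omega,\mathcal F,\mathbb P)$. Let $V$ be a random variable with essential infimum $0$ and essential supremum $1$, such that $x\mapsto V(T_x\omega)$ is in $C^1_b(\mathbb R)$ for every $\omega$. Fix $\beta>0$ and $c\ge0$, and put
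$$W(x)=\beta V(T_x\omega),\qquad m=c^2/2 .$$
Assume the *hill and valley condition*: for all $\delta,L>0$,
$$\mathbb P\big(W\ge\beta-\delta\text{ on }[-L,L]\big)>0,\qquad \mathbb P\big(W\le\delta\text{ on }[-L,L]\big)>0. \tag{1}$$
Let $u^\varepsilon_\theta$ be the unique uniformly continuous viscosity solution on $[0,\infty)\times\mathbb R$ of
$$u_t=\tfrac\varepsilon2u_{xx}+\tfrac12u_x^2-c|u_x|+W(x/\varepsilon),\qquad u(0,x)=\theta x. \tag{2}$$
As in [KYZ], the statement presupposes that (2) is well posed [DK17, Theorem 2.8]. Apart from this, the only regularity of $W$ that we use is continuity. Write $\mathbf E_x$ for expectation over a standard Brownian motion $B$ started at $x$.

**Theorem** ([KYZ, Theorem 1.2, with the formulas of Theorems 2.9 and 4.3]). *Almost surely, for every $\theta\in\mathbb R$, the tilted free energy*
$$\Lambda(\theta)=\lim_{t\to\infty}\frac1t\log\mathbf E_0\Big[e^{\int_0^tW(B_\tau)\,d\tau+\theta B_t}\Big]$$
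*exists and is deterministic, and $u^\varepsilon_\theta(t,x)\to\theta x+\overline H(\theta)t$ locally uniformly on $[0,\infty)\times\mathbb R$ as $\varepsilon\to0$. The function $\overline H$ is continuous and is given as follows.*

*(a) If $\beta\ge m$, then $\overline H(\theta)=\beta-m$ for $|\theta|<c$, and $\overline H(\theta)=\Lambda(|\theta|-c)-m$ for $|\theta|\ge c$.*

*(b) If $\beta<m$, there is a unique $\bar\theta\in(0,c)$ with $\Lambda(\bar\theta-c)=m$. Then $\overline H(\theta)=0$ for $|\theta|<\bar\theta$, and $\overline H(\theta)=\Lambda(|\theta|-c)-m$ for $|\theta|\ge\bar\theta$.*

### Earlier proofs

The proof in [KYZ] builds on a discrete model of Yilmaz and Zeitouni [YZ]. It uses a stochastic control representation, strong solutions of SDEs with discontinuous drift, large deviations for the local time of reflected Brownian motion, and Feynman–Kac correctors. It matches bounds at the point $(t,x)=(1,0)$ in six cases. Locally uniform convergence then comes from a Lipschitz estimate and [DK17, Lemma 4.1].

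The simplest earlier proof I know of the whole statement is due to Davini and Kosygina [DK22]. It covers a larger class of equations and replaces the stochastic analysis by barriers. It relies on the homogenization theorem for convex Hamiltonians, the Cardaliaguet–Souganidis existence theorem for correctors [CS], gradient bounds for those correctors, and again Lipschitz estimates and [DK17, Lemma 4.1].

Yilmaz [Y] constructed correctors by ODE methods for quasiconvex Hamiltonians. Davini, Kosygina and Yilmaz [DKY] extended this to general $G(p)+V$ by gluing and induction. Davini [D] and Kosygina and Yilmaz [KY] proved homogenization for general nondegenerate equations in one dimension, without (1), but these two theorems do not give the formula for $\overline H$. All four papers handle a flat piece of $\overline H$ by building a bridge between the correctors at its endpoints.

### What is new

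The contribution of this note is the proof. Put $G(p)=\frac12(|p|-c)^2$, and consider a monotone branch of $G$ whose values run from $0$ to $M\le\infty$. We replace the cell problem $\frac12f'+G(f)=\lambda-W$ by the **truncated cell problem**
$$\tfrac12f'+G(f)=(\lambda-W)^+\wedge M .$$
This has a stationary solution on the branch for every $\lambda\ge0$. By the intermediate value theorem, the mean of that solution takes every value in the branch. So one argument covers all $\theta$ and both regimes. No flat piece has to be located, and nothing is bridged or glued.

Our bounds also hold at all $(t,x)$ at once, so neither a Lipschitz estimate nor a reduction to a single point is needed. The convergence proof uses only Birkhoff's theorem, scalar ODE comparison and the definition of a viscosity solution. Itô's formula is used once, to identify $\Lambda$.

Several ingredients are borrowed. The two bounds of Lemma 2 are from [KYZ], and proving them by barriers is the idea of [DK22]. The construction in Lemma 3 follows [Y]. A precursor of the truncation is the step in [KYZ, §4.2] that lowers $\beta$ to obtain one of the bounds on the central flat piece.

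## 2. Proof of the theorem

We may take $\Omega=C(\mathbb R;[0,\beta])$, with the law of $W$ and the shifts. Say that a bounded function $g$ on $\mathbb R$ has *mean* $a$ if $\int_0^xg=ax+o(|x|)$ as $x\to\pm\infty$. By Birkhoff's theorem, a bounded stationary function $g$ almost surely has mean $\mathbb Eg(0)$. We apply this to countably many functions, none depending on $\theta$, so one null set serves for all $\theta$.

Let $u(t,x)=u^1_\theta(t,x)+mt$. It solves
$$u_t=\mathcal Au,\quad u(0,x)=\theta x,\qquad\text{where }\ \mathcal AF=\tfrac12F''+G(F')+W. \tag{3}$$
Thus, for $\phi\in C^2$, we have $\phi_t\le\mathcal A\phi$ at any local maximum of $u-\phi$ with $t>0$, and $\phi_t\ge\mathcal A\phi$ at any such local minimum. By uniform continuity, $u-\theta x$ is bounded on each strip $[0,S]\times\mathbb R$.

Call $\mu$ an *upper rate* if for every $\delta>0$ there is a constant $C$ such that
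$$u(t,x)\le\theta x+\mu t+\delta(t+|x|)+C\qquad\text{for all }t\ge0,\ x\in\mathbb R .$$
Define a *lower rate* likewise, by $u\ge\theta x+\mu t-\delta(t+|x|)-C$. By uniqueness, $u_\theta^\varepsilon(t,x)=\varepsilon u^1_\theta(t/\varepsilon,x/\varepsilon)$. So if $r$ is both an upper and a lower rate, then
$$|u^\varepsilon_\theta(t,x)-\theta x-(r-m)t|\le\delta(t+|x|)+\varepsilon C_\delta .$$
This gives the required convergence, with $\overline H(\theta)=r-m$. We now find such an $r$.

### Step 1. Comparison

**Lemma 1.** *Let $F\in C^2(\mathbb R)$ with $F'$ bounded.*

*(a) If $F(x)\ge\theta x$ and $\mathcal AF\le\mu$ on $\mathbb R$, then $u(t,x)\le F(x)+\mu t$. The same holds with all three inequalities reversed.*

*(b) If $F'$ has mean $\theta$ and $\mu_1\le\mathcal AF\le\mu_2$, then $\mu_1$ is a lower rate and $\mu_2$ is an upper rate.*

*Proof.* Let $\psi(x)=\sqrt{1+x^2}$. Since $|\psi'|,|\psi''|\le1$ and $G$ is locally Lipschitz, there is a $K$ with
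$$|\mathcal A(F\pm\eta\psi)-\mathcal AF|\le K\eta\qquad(0<\eta\le1).$$
We prove the upper bounds. The lower bounds are symmetric.

(a) On $[0,S)\times\mathbb R$, let $\phi=F+\eta\psi+(\mu+K\eta)t+\eta/(S-t)$. The function $u-\phi$ tends to $-\infty$ as $|x|\to\infty$ or $t\uparrow S$, so it attains its maximum. Since $\phi_t>\mathcal A\phi$ everywhere, the maximum is at $t=0$, where $u-\phi<0$. Hence $u\le\phi$. Let $\eta\to0$, and note that $S$ is arbitrary.

(b) We have $F(x)=\theta x+o(|x|)$, so $F+\eta\psi+C\ge\theta x$ for some $C$. By (a),
$$u\le F+\eta\psi+C+(\mu_2+K\eta)t\le\theta x+\mu_2t+K\eta t+2\eta|x|+C'.$$
Since $\eta$ is arbitrary, $\mu_2$ is an upper rate. ∎

From here on, $u$ enters the argument only through Lemma 1.

### Step 2. Hills and valleys

**Lemma 2.** *The number $\beta$ is a lower rate. If $|\theta|\le c$, then $\beta\vee m$ is an upper rate.*

*Proof.* Fix a rational $\delta>0$. Take a convex $C^2$ function $\rho_1$ equal to $|x|$ for $|x|\ge1$. Let $\rho(x)=L\rho_1(x/L)$, with an integer $L$ so large that $\rho''\le\delta$. Then $|\rho'|\le1$ and $|x|\le\rho(x)\le|x|+L$.

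Suppose that $W\ge\beta-\delta$ on $[z-L,z+L]$ (a hill). Fix $k\ge|\theta|$ with $G(\pm k)\ge\beta$, and let
$$F(x)=\theta z-k\rho(x-z)\le\theta x.$$
On the hill, $G\ge0$ gives $\mathcal AF\ge\beta-(k+1)\delta$. Off the hill, $\mathcal AF=G(\pm k)+W\ge\beta$. By Lemma 1(a),
$$u(t,x)\ge\theta x+\big(\beta-(k+1)\delta\big)t-2k|x-z|-kL. \tag{4}$$

Suppose instead that $|\theta|\le c$ and $W\le\delta$ on $[z-L,z+L]$ (a valley). Let
$$F(x)=\theta z+c\rho(x-z)\ge\theta x.$$
In the valley, $\mathcal AF\le m+(c+1)\delta$, because $G\le m$ on $[-c,c]$. Off the valley, $\mathcal AF=G(\pm c)+W\le\beta$. By Lemma 1(a),
$$u(t,x)\le\theta x+\big((\beta\vee m)+(c+1)\delta\big)t+2c|x-z|+cL. \tag{5}$$

In either case, the indicator of the closed set $Z$ of admissible centres $z$ has positive mean, by (1) and Birkhoff's theorem. So for each $\eta>0$, the interval between $x$ and $(1+\eta)x$ meets $Z$ once $|x|$ is large. That is, $\operatorname{dist}(x,Z)=o(|x|)$. For each $x$, apply (4) or (5) with a nearest $z\in Z$. Since $\delta$ is arbitrary, the lemma follows. ∎

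### Step 3. The truncated cell problem

**Lemma 3.** *Let $q\ge0$ be bounded and continuous on $\mathbb R$. The equation*
$$\tfrac12f'+\tfrac12f^2=q \tag{6}$$
*has exactly one bounded solution $f^+[q]\ge0$ and exactly one bounded solution $f^-[q]\le0$ on $\mathbb R$. They satisfy $|f^\pm[q]|\le\sqrt{2\sup q}$, and for two such functions $q,\tilde q$,*
$$\|f^\pm[q]-f^\pm[\tilde q]\|_\infty^2\le2\|q-\tilde q\|_\infty. \tag{7}$$

*Proof.* If $f$ solves (6), then $-f(-x)$ solves it with right-hand side $q(-x)$. So it suffices to treat $f^+$.

Let $f_n$ solve (6) on $[-n,\infty)$ with $f_n(-n)=0$. By ODE comparison with constants, $0\le f_n\le\sqrt{2\sup q}$. Since $f_{n+1}(-n)\ge0=f_n(-n)$ and solutions do not cross, $f_n$ increases with $n$. Passing to the limit in the integrated equation gives a solution on $\mathbb R$.

Let $f,\tilde f\ge0$ be bounded solutions for $q,\tilde q$, and put $d=f-\tilde f$. Let $\alpha>\sqrt{2\|q-\tilde q\|_\infty}$. Wherever $d\ge\alpha$, we also have $f+\tilde f\ge\alpha$, and so
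$$d'=2(q-\tilde q)-(f+\tilde f)d\le2\|q-\tilde q\|_\infty-\alpha^2<0 .$$
If $d(x_0)\ge\alpha$ for some $x_0$, then $d$ grows at least linearly as $x$ moves left from $x_0$. This contradicts boundedness, so $d<\alpha$. Exchanging $f$ and $\tilde f$ proves (7), and with it uniqueness. ∎

For $\lambda\ge0$ and $M\in\{m,\infty\}$, define
$$q_{\lambda,M}=(\lambda-W)^+\wedge M,\qquad f^\pm_{\lambda,M}=f^\pm[q_{\lambda,M}],\qquad\gamma_M(\lambda)=\mathbb Ef^+_{\lambda,M}(0).$$
The functions $f^\pm_{\lambda,M}$ are measurable in $W$ by construction, and stationary by uniqueness. By (7), they depend continuously on $\lambda$ in the supremum norm, uniformly in $W$. Hence $\gamma_M$ is continuous. For the same reason, Birkhoff's theorem for rational $\lambda$ shows that, almost surely, they have means $\mathbb Ef^\pm_{\lambda,M}(0)$ for all $\lambda$.

*The mean of $f^-_{\lambda,M}$ is $-\gamma_M(\lambda)$.* Indeed, dropping subscripts, (6) shows that the Wronskian
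$$\big(f^+(x)-f^-(x)\big)\exp\int_0^x(f^++f^-)$$
is constant. If $f^++f^-$ had nonzero mean, this expression would tend to $0$ at $+\infty$ or at $-\infty$. Then $f^+\equiv f^-$, so both would vanish, a contradiction.

Next we find the range of $\gamma_M$.

- Since $q_{0,M}\equiv0$, we have $\gamma_M(0)=0$.
- Since $q_{\beta+m,m}\equiv m$, we have $\gamma_m(\beta+m)=c$.
- By (7) with $\tilde q\equiv\lambda$, we have $\gamma_\infty(\lambda)\ge\sqrt{2\lambda}-\sqrt{2\beta}$.

By the intermediate value theorem,
$$\lambda_M(s)=\min\{\lambda\ge0:\gamma_M(\lambda)=s\}$$
is therefore defined for all $s\ge0$ if $M=\infty$, and for all $s\in[0,c]$ if $M=m$.

### Step 4. The bounds match

Write $\theta=\sigma|\theta|$ with $\sigma=\pm1$, and let $s=\big||\theta|-c\big|$. Choose
$$\begin{aligned}
&M=\infty, &&\lambda=\lambda_\infty(s), &&f=f^{\sigma}_{\lambda,\infty} &&\text{if }|\theta|\ge c,\\
&M=m, &&\lambda=\lambda_m(s), &&f=f^{-\sigma}_{\lambda,m} &&\text{if }|\theta|<c.
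\end{aligned}$$
Let $F(x)=\sigma cx+\int_0^xf$. The mean of $f$ is $\sigma(|\theta|-c)$, so $F'$ has mean $\theta$. Moreover $\sigma F'=c+\sigma f\ge0$, because $\sigma f\ge0$ in the first line and $|f|\le\sqrt{2m}=c$ in the second. Hence $G(F')=\frac12f^2$, and (6) gives
$$\mathcal AF=q_{\lambda,M}+W=(\lambda\vee W)\wedge(M+W).$$
Since $0\le W\le\beta$,
$$\lambda\wedge M\ \le\ \mathcal AF\ \le\ \beta\vee\lambda. \tag{8}$$

By Lemmas 1(b) and 2, the numbers $\lambda\wedge M$ and $\beta$ are lower rates. By the same lemmas, $\beta\vee\lambda$ is an upper rate, and so is $\beta\vee M$ when it is finite. Therefore
$$r(\theta):=\beta\vee(\lambda\wedge M)=(\beta\vee\lambda)\wedge(\beta\vee M) \tag{9}$$
is both a lower and an upper rate. This proves the locally uniform convergence, with the deterministic effective Hamiltonian $\overline H=r-m$.

### Step 5. The formula

First take $c=0$. Let $F$ be as in Lemma 1, and start $B$ at $x$. Since $F'$ is bounded, the exponential martingale
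$$N_t=\exp\Big(\int_0^tF'(B_\tau)\,dB_\tau-\tfrac12\int_0^tF'(B_\tau)^2\,d\tau\Big)$$
has expectation $1$. By Itô's formula,
$$e^{\int_0^tW(B_\tau)\,d\tau+F(B_t)}=N_t\,e^{F(x)+\int_0^t\mathcal AF(B_\tau)\,d\tau}.$$
Taking expectations shows that Lemma 1(a), and hence Lemma 1(b), holds with
$$\log\mathbf E_x\big[e^{\int_0^tW(B_\tau)\,d\tau+\theta B_t}\big]$$
in place of $u(t,x)$. So Steps 2–4 apply to this function too. Setting $x=0$, we find that $\Lambda$ exists and
$$\Lambda(\theta)=\beta\vee\lambda_\infty(|\theta|). \tag{10}$$
Thus $\Lambda$ is deterministic, finite and even, and $\Lambda\ge\Lambda(0)=\beta$. It is convex by Hölder's inequality, hence continuous.

Now let $c\ge0$ be arbitrary, and note that $\lambda_\infty$ does not depend on $c$. For $\lambda\le m$ we have $q_{\lambda,m}=q_{\lambda,\infty}$, so $\gamma_m=\gamma_\infty$ on $[0,m]$. Hence $\lambda_m(s)\wedge m=\lambda_\infty(s)\wedge m$ for $s\in[0,c]$. With (10), formula (9) becomes
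$$\overline H(\theta)+m=\begin{cases}\Lambda(|\theta|-c),&|\theta|\ge c,\\[2pt] \Lambda(|\theta|-c)\wedge(\beta\vee m),&|\theta|<c.\end{cases} \tag{11}$$
Both expressions equal $\beta$ at $|\theta|=c$, so $\overline H$ is continuous. If $\beta\ge m$, the second line equals $\beta$, which is statement (a).

Finally, let $\beta<m$. Put $\lambda=\lambda_\infty(c)>0$ and $f=f^+_{\lambda,\infty}$. Integrating (6) over $[0,1]$ and taking expectations gives $\mathbb E[f(0)^2]=2\,\mathbb E(\lambda-W(0))^+$. Since $\mathbb P(W(0)>0)>0$,
$$2m=(\mathbb Ef(0))^2\le\mathbb E[f(0)^2]<2\lambda\le2\Lambda(c).$$
Thus $\Lambda(0)<m<\Lambda(c)$. By convexity there is a unique $s_0\in(0,c)$ with $\Lambda(s_0)=m$, and $\Lambda<m$ on $[0,s_0)$ while $\Lambda>m$ on $(s_0,c]$. With $\bar\theta=c-s_0$, formula (11) is statement (b). The theorem is proved. ∎

The extension to all uniformly continuous initial data, [KYZ, Corollary 1.4], follows from the theorem exactly as in that paper.

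## 3. The argument does not depend on the quadratic form

This section is not needed for the theorem. It shows that the same short argument gives convergence for multi-well Hamiltonians like those of [DK22], with constant viscosity and with no convexity assumption on the wells.

**Proposition.** *Let $G$ be locally Lipschitz, coercive, piecewise strictly monotone with finitely many pieces, and zero at each of its local minima. There is a deterministic function $r$ such that, almost surely and for every $\theta$, any uniformly continuous viscosity solution of (3) satisfies $u(t,x)=\theta x+r(\theta)t+o(t+|x|)$ as $t+|x|\to\infty$.*

*Proof.* Let $I\ni\theta$ be a maximal interval of monotonicity of $G$, and let $M=\sup_IG$. Reflecting $x$ if necessary, assume that $G$ increases on $I$. The left endpoint $a$ of $I$ is then a zero of $G$.

Lemma 1 and the hill bound are unchanged. If $M<\infty$, let $b>a$ be the next zero of $G$. Then $G\le M$ on $[a,b]$, and the valley argument with
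$$F(x)=\theta z+\tfrac{a+b}2(x-z)+\tfrac{b-a}2\rho(x-z)\ge\theta x$$
shows that $\beta\vee M$ is an upper rate.

For bounded continuous $q$ with $0\le q\le M$, construct a solution of $\frac12f'+G(f)=q$ as in Lemma 3, starting from $f_n(-n)=a$. Its values lie in $[a,(G|_I)^{-1}(\sup q)]$. Suppose two solutions $f,\tilde f$, with data $q,\tilde q$, take values in a compact interval $J\subset I$. Given $\alpha>0$, there is a $\kappa>0$ such that $G(p)-G(p')\ge\kappa$ whenever $p,p'\in J$ and $p-p'\ge\alpha$. So wherever $d=f-\tilde f\ge\alpha$,
$$\tfrac12d'\le\sup(q-\tilde q)-\kappa .$$
As in Lemma 3, $\sup(q-\tilde q)<\kappa$ forces $d<\alpha$ everywhere. Hence the bounded $I$-valued solution is unique, nondecreasing in $q$, and continuous in $q$ for the supremum norm.

Take $q=(\lambda-W)^+\wedge M$. As in Step 3, the solution $f$ has a deterministic mean that is continuous in $\lambda$. We have $q\equiv0$ when $\lambda=0$, and $q\ge(\lambda-\beta)^+\wedge M$ for every $\lambda$. Comparison with constant solutions therefore shows that the mean takes every value in $I$. Choose $\lambda$ for which it equals $\theta$. Then $F(x)=\int_0^xf$ satisfies (8), so the number (9) is both a lower and an upper rate. ∎

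## References

Numbered results of [KYZ] refer to the arXiv version of October 2017.

- **[CS]** P. Cardaliaguet and P. E. Souganidis, On the existence of correctors for the stochastic homogenization of viscous Hamilton–Jacobi equations, *C. R. Math. Acad. Sci. Paris* 355 (2017), 786–794.
- **[D]** A. Davini, Stochastic homogenization of nondegenerate viscous HJ equations in 1d, arXiv:2306.12145.
- **[DK17]** A. Davini and E. Kosygina, Homogenization of viscous and non-viscous HJ equations: a remark and an application, *Calc. Var. Partial Differential Equations* 56 (2017), Art. 95.
- **[DK22]** A. Davini and E. Kosygina, Stochastic homogenization of a class of nonconvex viscous HJ equations in one space dimension, *J. Differential Equations* 333 (2022), 231–267.
- **[DKY]** A. Davini, E. Kosygina and A. Yilmaz, Stochastic homogenization of nonconvex viscous Hamilton–Jacobi equations in one space dimension, arXiv:2303.06415.
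- **[KY]** E. Kosygina and A. Yilmaz, Homogenization of nonconvex viscous Hamilton–Jacobi equations in stationary ergodic media in one dimension, *Nonlinearity* 38 (2025), 075017.
- **[KYZ]** E. Kosygina, A. Yilmaz and O. Zeitouni, Homogenization of a class of one-dimensional nonconvex viscous Hamilton–Jacobi equations with random potential, arXiv:1710.03087.
- **[Y]** A. Yilmaz, Stochastic homogenization of a class of quasiconvex viscous Hamilton–Jacobi equations in one space dimension, arXiv:2010.01719.
- **[YZ]** A. Yilmaz and O. Zeitouni, Nonconvex homogenization for one-dimensional controlled random walks in random potential, *Ann. Appl. Probab.* 29 (2019), 36–88.
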